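\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\B}{\mathcal{L}}
\def\qed{\hfill \mbox{\rule{0.5em}{0.5em}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{{\bf\Large A Short Proof of the Limit Theorem\\ for Two Choice Optimal Stopping}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Non-negative i.i.d.\ variables $X_n,\ldots,X_1$ with a known distribution
function $F$ are revealed one at a time. Two of them may be selected by
stopping rules, and the loss is the smaller of the two. Assaf, Goldstein and
Samuel-Cahn (2004) determined the limit of $nF(V_n^2)$, where $V_n^2$ is the
least expected loss, when $F(x)/x^\alpha$ has a finite positive limit at zero.
We give a short proof of their theorem that uses only calculus and bounded
convergence. It treats a general $F$ directly, with no reduction to a special
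family and no Poisson approximation. Combined with Karamata's theorem, the
argument covers every $F$ that varies regularly at zero with index $\alpha>0$.
\end{abstract}

\section{Introduction}

Kennedy and Kertz (1991) found that the value of optimally stopping a long
i.i.d.\ sequence with one choice is governed by the extreme value domain of
attraction of the underlying distribution. K\"uhne and R\"uschendorf (2002)
solved the two choice problem asymptotically, reducing it to two one choice
problems which they treated by Poisson approximation. Faller and
R\"uschendorf (2011) extended that method to any number of choices. Assaf,
Goldstein and Samuel-Cahn (2004), cited below as AGS, worked instead from the
dynamic programming equations, in the domain of attraction considered here.
For the other two domains see Assaf, Goldstein and Samuel-Cahn (2006) and
Goldstein and Samuel-Cahn (2006). The purpose of this paper is to give a short
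proof of the main theorem of AGS.

Let $X_n,\ldots,X_1$ be independent copies of a non-negative variable $X$ with
distribution function $F$, observed in the order written. Put
\begin{equation}\label{g}
g(x)=E[X\wedge x]=x-\int_0^xF(t)\,dt,
\end{equation}
and let $g_0(x)=x$ and $g_{n+1}(x)=g(g_n(x))$. By backward induction, $g_n(x)$
is the least expected loss of a statistician who holds the value $x$ and has
one choice left among $n$ observations. A statistician who sees $X_{n+1}$ with
both choices in hand can therefore take it, at expected loss $g_n(X_{n+1})$, or
let it go. Hence the two choice value $V_n^2$, from now on written $V_n$,
satisfies
\begin{equation}\label{dp}
V_2=E[X_2\wedge X_1],\qquad V_{n+1}=E[g_n(X)\wedge V_n]\quad\mbox{for $n\ge2$.}
\end{equation}

Fix $\alpha>0$, set $c=\alpha/(\alpha+1)$, and for $y\ge0$ define
\begin{equation}\label{hH}
h(y)=\left(\frac{y}{1+cy}\right)^{1/\alpha},\qquad
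H(y)=\int_0^yh(u)\,du+(1/\alpha-y)h(y).
\end{equation}
The following is Theorem 1.1 of AGS.

\begin{theorem}\label{main}
Suppose that $X$ is non-negative and integrable, and that $F(x)=x^\alpha L(x)$
with $L(x)\to\B\in(0,\infty)$ as $x\downarrow0$. Then $H$ has exactly one
positive zero $b_\alpha$, and
\[
\lim_{n\to\infty}nF(V_n)=h^\alpha(b_\alpha).
\]
\end{theorem}

AGS first prove this for $F(x)=x^\alpha$. They obtain explicit error bounds for
the scaled $g_n$ by induction, prove a convergence theorem for auxiliary
recursions with a fixed integrand, and enclose the true recursion between
auxiliary ones. They then pass to general $F$ by means of moment bounds,
truncation, uniform integrability, and comparison results for sequences that
are not identically distributed.

Two observations remove these steps. First, near zero each application of $g$
adds an almost constant amount to $x^{-\alpha}$, so for every $F$ in the theorem
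the function $h$ comes from a telescoping sum. Second, the scaled recursion is
monotone and can be compared with a constant. We thus only need its behavior at
one fixed level at a time, and for this pointwise convergence to $h$ suffices.

Telescoping a negative power is a classical device for iteration near a fixed
point with derivative one; see de Bruijn (1958, Chapter 8) for such iterations.
From AGS we take the form of the scaled recursion, and the use of a monotone
ratio and of the products $\prod(1\pm\delta/n)$, which they apply to their
auxiliary recursions. None of their lemmas is assumed.

Section 2 rescales (\ref{dp}), Section 3 contains two lemmas on $h$ and $H$, and
Section 4 completes the proof of Theorem \ref{main}. The rest is supplementary:
Section 5 allows $L$ to be slowly varying, and Section 6 contains two remarks.

\section{The Fundamental Equation}

Assume the hypotheses of Theorem \ref{main}. Since $F(0)=0$, we have $X>0$ almost
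surely. So $g$ is non-decreasing with $0<g(x)\le x$ for $x>0$, and (\ref{dp})
gives $0<V_n<\infty$. The constants $a_n=(\B n)^{-1/\alpha}$ satisfy
\begin{equation}\label{scale}
\frac{a_n}{a_{n+1}}=1+\frac{1}{\alpha n}+o(1/n),\qquad
nF(ta_n)\to t^\alpha\quad\mbox{for all $t>0$.}
\end{equation}
Let $F^{-1}(u)=\inf\{x:F(x)\ge u\}$. As $F$ is monotone, the second relation in
(\ref{scale}), applied at $t-\epsilon$ and $t+\epsilon$, shows that for any $t>0$
and any positive sequence $z_n$,
\begin{equation}\label{squeeze}
\frac{F^{-1}(t^\alpha/n)}{a_n}\to t,\qquad\mbox{and}\qquad
\frac{z_n}{a_n}\to t\iff nF(z_n)\to t^\alpha.
\end{equation}

Now set
\[
W_n=\frac{V_n}{a_n},\qquad h_n(y)=\frac{g_n(F^{-1}(y/n))}{a_n}\quad\mbox{for $0<y<n$.}
\]
Each $h_n$ is positive and non-decreasing. If $U$ is uniform on $(0,1)$ then
$F^{-1}(U)$ is distributed as $X$, whether or not $F$ is continuous, so
(\ref{dp}) becomes
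\begin{equation}\label{fund}
W_{n+1}=T_n(W_n),\quad\mbox{where}\quad
T_n(w)=\frac{a_n}{a_{n+1}}\cdot\frac1n\int_0^n(h_n(u)\wedge w)\,du.
\end{equation}

\section{Preliminary Lemmas}

\begin{lemma}\label{limit}
For every $y>0$ we have $h_n(y)\to h(y)$ as $n\to\infty$.
\end{lemma}

\noindent{\bf Proof:} By (\ref{g}), $g(x)=x\,[1-(\B+o(1))x^\alpha/(\alpha+1)]$ as
$x\downarrow0$, and therefore
\[
g(x)^{-\alpha}-x^{-\alpha}\to c\B\quad\mbox{as $x\downarrow0$.}
\]
Let $x_n=F^{-1}(y/n)$, so that $x_n/a_n\to y^{1/\alpha}$ by (\ref{squeeze}). The $n$
points $g_k(x_n)$, $0\le k<n$, all lie in $(0,x_n]$, and $x_n\to0$. Summing the
displayed difference over these points gives
\[
g_n(x_n)^{-\alpha}=x_n^{-\alpha}+c\B n+o(n).
\]
On multiplying by $a_n^\alpha=1/(\B n)$ we get
$h_n(y)^{-\alpha}\to1/y+c=h(y)^{-\alpha}$. \qed

\begin{lemma}\label{root}
There is a $b_\alpha>0$ such that $H>0$ on $(0,b_\alpha)$, $H(b_\alpha)=0$, and
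$H<0$ on $(b_\alpha,\infty)$.
\end{lemma}

\noindent{\bf Proof:} The function $H$ is continuous, $H(0)=0$, and for $y>0$
\[
H'(y)=(1/\alpha-y)h'(y),\qquad h'(y)=\frac{h(y)^{\alpha+1}}{\alpha y^2}>0.
\]
So $H$ increases strictly up to $1/\alpha$ and decreases strictly afterwards. As
$y\to\infty$ we have $h(y)\to c^{-1/\alpha}$, so $yH'(y)$ has a negative limit and
$H(y)\to-\infty$. \qed

\section{Convergence of the Recursion}

\noindent{\bf Proof of Theorem \ref{main}:} Fix $y>0$ and put $w=h(y)$. By Lemma
\ref{limit}, $h_n(y+1)>w$ for all large $n$, and then $(w-h_n(u))^+$ vanishes for
$u\ge y+1$. Bounded convergence on $(0,y+1)$ yields
\[
\int_0^n(w-h_n(u))^+\,du\to\int_0^y(w-h(u))\,du=\frac{w}{\alpha}-H(y).
\]
Writing $h_n\wedge w=w-(w-h_n)^+$ in (\ref{fund}) and using (\ref{scale}), we obtain
\begin{equation}\label{drift}
\theta_n:=\frac{T_n(w)}{w}=1+\frac{H(y)}{wn}+o(1/n).
\end{equation}
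It is clear from (\ref{fund}) that $T_n(v)$ is non-decreasing and $T_n(v)/v$ is
non-increasing in $v>0$. Hence $T_n(v)$ lies between $\theta_nv$ and $\theta_nw$,
and in particular
\begin{equation}\label{trap}
\theta_n\,(W_n\wedge w)\le W_{n+1}\le\theta_n\,(W_n\vee w).
\end{equation}

\noindent Case I: $y>b_\alpha$. By Lemma \ref{root} and (\ref{drift}) there are
$\delta>0$ and $n_0$ with $0<\theta_n\le1-\delta/n$ for $n\ge n_0$. If $W_n>w$ for all
$n\ge n_0$, then (\ref{trap}) gives $W_{n+1}\le(1-\delta/n)W_n$ for these $n$, so
$W_n\to0$, which is absurd. Thus $W_n\le w$ for some $n\ge n_0$, and by
(\ref{trap}) the same holds for all later $n$. Hence $\limsup W_n\le h(y)$.

\medskip
\noindent Case II: $0<y<b_\alpha$. Now there are $\delta>0$ and $n_0$ with
$\theta_n\ge1+\delta/n$ for $n\ge n_0$. If $W_n<w$ for all $n\ge n_0$, then
(\ref{trap}) gives $W_n\to\infty$, which is absurd. Thus $W_n\ge w$ for some
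$n\ge n_0$, and by (\ref{trap}) for all later $n$. Hence $\liminf W_n\ge h(y)$.

\medskip
Letting $y$ tend to $b_\alpha$ from each side gives $V_n/a_n=W_n\to h(b_\alpha)$.
By (\ref{squeeze}), $nF(V_n)\to h^\alpha(b_\alpha)$. \qed

\section{Extension to Regularly Varying Distributions}

In Section 7 of the arXiv version of their paper, AGS conjecture that $L$ need
only be slowly varying. We show that the same method gives this. Since K\"uhne
and R\"uschendorf (2002) already work in the setting of domains of attraction,
we claim no priority for the statement.

A positive function $R$ is regularly varying at zero with index $\rho$ if
$R(tx)/R(x)\to t^\rho$ as $x\downarrow0$ for all $t>0$. We use Karamata's theorem
(Resnick, 1987, Theorem 0.6, with $x$ replaced by $1/x$): if such an $R$ is
monotone, then as $x\downarrow0$,
\[
\int_0^xR(t)\,dt\sim\frac{xR(x)}{\rho+1}\quad\mbox{if $\rho>-1$,}\qquad
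\int_x^1R(t)\,dt\sim\frac{xR(x)}{-\rho-1}\quad\mbox{if $\rho<-1$.}
\]

\begin{theorem}\label{rv}
Suppose that $X>0$ almost surely, that $E[X_2\wedge X_1]<\infty$, and that $F$ is
regularly varying at zero with index $\alpha>0$. Then
$nF(V_n)\to h^\alpha(b_\alpha)$.
\end{theorem}

\noindent{\bf Proof:} Again $0<V_n<\infty$. It suffices to find constants $a_n>0$
for which (\ref{scale}) and Lemma \ref{limit} hold, since the remaining arguments
use nothing else about $F$ or $a_n$.

Let $I(x)=\int_0^xF(t)\,dt=x-g(x)$. Karamata's theorem, applied to $F$ and then to
$1/I$, gives
\begin{equation}\label{A}
A(x):=\int_x^1\frac{dt}{I(t)}\sim\frac{x}{\alpha I(x)}\sim\frac{1}{cF(x)}
\quad\mbox{as $x\downarrow0$.}
\end{equation}
The function $A$ takes over the role of $x^{-\alpha}$. Indeed, the interval
$[g(x),x]$ has length $I(x)$, and on it $(1-F(x))I(x)\le I(t)\le I(x)$. Hence
\begin{equation}\label{abel}
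A(g(x))-A(x)\to1\quad\mbox{as $x\downarrow0$.}
\end{equation}

The sequence $v_n=g_n(1)$ decreases to $0$, the only fixed point of the continuous
function $g$. Summing (\ref{abel}) gives $A(v_n)\sim n$, so by (\ref{A}),
\[
nF(v_n)\to\frac1c\qquad\mbox{and}\qquad
1-\frac{v_{n+1}}{v_n}=\frac{I(v_n)}{v_n}\sim\frac{1}{\alpha n}.
\]
(The first of these is the one choice limit of Kennedy and Kertz.) Thus
$a_n=c^{1/\alpha}v_n$ satisfies (\ref{scale}), and so also (\ref{squeeze}).

Finally, fix $y>0$ and let $x_n=F^{-1}(y/n)$. By (\ref{squeeze}), $x_n\to0$ and
$nF(x_n)\to y$. Summing (\ref{abel}) over the points $g_k(x_n)\in(0,x_n]$,
$0\le k<n$, gives $A(g_n(x_n))=A(x_n)+n+o(n)$. By (\ref{A}) this says that
\[
\frac{1}{nF(g_n(x_n))}\to\frac1y+c=h(y)^{-\alpha},
\]
and (\ref{squeeze}) yields $h_n(y)=g_n(x_n)/a_n\to h(y)$. \qed

\section{Additional Remarks}

\begin{remark}
The proof also describes the optimal first choice. With both choices in hand,
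$X_{n+1}$ is taken when $g_n(X_{n+1})<V_n$. If $0<y<b_\alpha<y'$, then
$h_n(y)<W_n<h_n(y')$ for all large $n$, so this event has probability between
$y/n$ and $y'/n$. Its probability is therefore asymptotic to $b_\alpha/n$.
\end{remark}

\begin{remark}
For $\alpha=1$ one has $h(y)=2y/(2+y)$ and $H(y)=3h(y)+4\log(1-h(y)/2)$. The limit
of $nF(V_n)$ is then the root $d=1.1656\ldots$ of $3d+4\log(1-d/2)=0$ in $(0,2)$,
in agreement with Table 1 of AGS.
\end{remark}

\section*{Bibliography}
\begin{enumerate}

\item Assaf, D., Goldstein, L. and Samuel-Cahn, E. (2004). Two-choice optimal
stopping. {\em Adv. Appl. Prob.}, {\bf 36}, pp. 1116--1147. Numbering is quoted
from arXiv:math/0510242 (2005).

\item Assaf, D., Goldstein, L. and Samuel-Cahn, E. (2006). Maximizing expected
value with two stage stopping rules. In {\em Random Walk, Sequential Analysis
and Related Topics} (A.C. Hsiung, Z. Ying and C.-H. Zhang, eds.), World
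Scientific, Singapore, pp. 3--27.

\item de Bruijn, N.G. (1958). {\em Asymptotic Methods in Analysis.}
North-Holland, Amsterdam.

\item Faller, A. and R\"uschendorf, L. (2011). On approximative solutions of
multistopping problems. {\em Ann. Appl. Prob.}, {\bf 21}, pp. 1965--1993.

\item Goldstein, L. and Samuel-Cahn, E. (2006). Optimal two-choice stopping on
an exponential sequence. {\em Sequential Analysis}, {\bf 25}, pp. 351--363.

\item Kennedy, D.P. and Kertz, R.P. (1991). The asymptotic behavior of the
reward sequence in the optimal stopping of i.i.d.\ random variables.
{\em Ann. Prob.}, {\bf 19}, pp. 329--341.

\item K\"uhne, R. and R\"uschendorf, L. (2002). On optimal two-stopping
problems. In {\em Limit Theorems in Probability and Statistics II} (I. Berkes et
al., eds.), J\'anos Bolyai Math. Soc., Budapest, pp. 261--271.

\item Resnick, S.I. (1987). {\em Extreme Values, Regular Variation, and Point
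Processes.} Springer, New York.

\end{enumerate}
\end{document}
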